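\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ft}{\widehat}
\newcommand{\dx}{\partial_x}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Gibbs measure for the Majda-Biello system]
{Invariant Gibbs Measures for the Majda-Biello System: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh proved that the periodic Majda-Biello system with coupling parameter $\al\in(0,4)\setminus\{1\}$ is almost surely globally well-posed with respect to its Gibbs measure, and preserves this measure, under a Diophantine condition on $\al$. We give a short, self-contained proof. Measuring each Fourier coefficient in a H\"older norm in time reduces the local theory to one pointwise inequality, and a union bound replaces the iteration of the local theory. The method also gives unconditional uniqueness, and it constructs the invariant flow without the Diophantine condition.
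\end{abstract}

\maketitle

\section{Introduction}

We study the following coupled KdV system on $\T=\R/2\pi\Z$:
\begin{equation}\label{MB}
\begin{cases}
u_t+u_{xxx}+vv_x=0\\
v_t+\al v_{xxx}+(uv)_x=0\\
(u,v)\big|_{t=0}=\varphi.
\end{cases}
\end{equation}
Majda and Biello \cite{MB} derived it as a model for interacting Rossby waves. Throughout, $\al\in(0,4)\setminus\{1\}$, the pair $w=(u,v)$ is real-valued, and $u$ has mean $0$. The mean of $v$ is arbitrary. Smooth solutions conserve both means, the $L^2$ norm, and the Hamiltonian
\[
H(w)=\frac12\int u_x^2+\al v_x^2-uv^2\,dx.
\]

We begin with the deterministic theory. The two components have different dispersion, and a mode of $u$ with frequency $n$ resonates with modes of $v$ with frequencies close to $c_1n$ and $c_2n$, where
\begin{equation}\label{roots}
c_{1},c_2=\tfrac12\pm\tfrac16\sqrt{12\al^{-1}-3},\qquad c_1+c_2=1,\qquad c_1c_2=\tfrac{\al-1}{3\al}.
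\end{equation}
The strength of these resonances is measured by the \emph{minimal type index}
\[
\nu_{c}=\inf\Big\{\nu>0:\inf_{p,q\in\Z,\ q\ne0}|q|^{1+\nu}|p-cq|>0\Big\}\in[0,\infty]
\]
of $c=c_1$. Oh \cite{OH1} proved local well-posedness in $H^s$ for $s>\frac12+\frac12\nu_{c_1}$. Global well-posedness was obtained in part of this range in \cite{OH2}, and in all of it by Wang and Yang \cite{WY}.

These results do not reach the Gibbs measure
\[
\text{``}\,d\mu=Z^{-1}\chi_{\{\|w\|_{L^2}\le B\}}\,e^{-H(w)}\,dw\,\text{''},\qquad B>0,
\]
whose samples lie in $H^s$ only for $s<\frac12$. Measures of this form were constructed by Lebowitz, Rose and Speer \cite{LRS}, and Bourgain \cite{BO4} showed how to use them to produce global solutions. Following \cite{BO4}, Oh \cite{OH} worked with the norm
\[
\|w\|_{H^{s_1,s_2}}=\|w\|_{H^{s_1}}+\|w\|_{\F^{s_2}},\qquad \|w\|_{\F^s}=\sup_n\jb{n}^s|\ft w(n)|.
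\]
He proved local well-posedness in $H^{s_1,s_2}$, almost sure global well-posedness, and invariance of $\mu$. We reprove these results in the following form.

\begin{maintheorem}\label{THM:LWP}
Let $s_1\ge0$ and $s_2>\frac12+\frac12\nu_{c_1}$. For $K\ge1$ there is $T\sim K^{-2}$ such that every $\varphi$ with $\|\varphi\|_{H^{s_1,s_2}}\le K$ gives rise to a solution $w\in C([-T,T];H^{s_1})$ of \eqref{MB}. Any two of these solutions satisfy
\[
\|w(t)\|_{H^{s_1,s_2}}\le2K,\qquad \|w(t)-w'(t)\|_{H^{s_1,s_2}}\le2\|\varphi-\varphi'\|_{H^{s_1,s_2}},\qquad |t|\le T.
\]
On any time interval, there is at most one solution with given data which is bounded in $\F^{s_2}$.
\end{maintheorem}

\begin{maintheorem}\label{THM:GWP}
Let $\nu_{c_1}<1$ and $B>0$. There are a Borel set $\Sigma\subset L^2$ with $\mu(\Sigma)=1$ and a group of Borel maps $S(t):\Sigma\to\Sigma$, $t\in\R$, with the following properties.

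\smallskip
\noindent\textup{(i)} For $\varphi\in\Sigma$, the function $w(t)=S(t)\varphi$ solves \eqref{MB} and belongs to $C(\R;H^{s_1,s_2})$ for all $s_1<\frac12$ and $s_2<1$. For $0<\eps\le\frac12$ and $\varphi$ outside a set of measure at most $\eps$,
\begin{equation}\label{growth}
|\ft w(n,t)|\le\frac{C_0}{\jb{n}}\Big(\log\frac{\jb{n}\jb{t}}{\eps}\Big)^{\frac12}\quad\text{for all }n\in\Z,\ t\in\R,
\end{equation}
where $C_0=C_0(\al,B)$. In particular, $\|w(t)\|_{H^{s_1,s_2}}\lesssim\big(\log\frac{\jb{t}}{\eps}\big)^{1/2}$.

\smallskip
\noindent\textup{(ii)} The measure $\mu$ is invariant under $S(t)$ for every $t\in\R$.

\smallskip
\noindent\textup{(iii)} Let $0\le s_1<\frac12$ and $\frac12+\frac12\nu_{c_1}<s_2<1$. Then $w$ is the only solution with data $\varphi$ which is locally bounded in $H^{s_1,s_2}$. For every $T<\infty$, the solution map into $L^\infty([-T,T];H^{s_1,s_2})$ is defined and Lipschitz on a neighborhood of $\varphi$ in $H^{s_1,s_2}$.
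\end{maintheorem}

These statements contain Theorems 1 and 2 of \cite{OH}. The hypotheses there also involve the indices of $d_j=1/c_j$, which equal $\nu_{c_1}$ (see \cite{AGT}), and the local theory there requires $\frac14<s_1<\frac12$ and $s_2<2s_1$. The solutions of \cite{OH} are locally bounded in $H^{s_1,s_2}$, so by uniqueness they coincide with ours.

The proof in \cite{OH}, the only one we know of, uses $\ell^2$- and $\ell^\infty$-based variants of the Bourgain spaces \cite{BO1} at $b=\frac12$, together with bilinear estimates from \cite{OH1}. It then uses abstract Wiener spaces, Fernique's theorem, and a long-time comparison with the finite dimensional flow. Two observations make all of this unnecessary.

The first is that integration against $e^{i\ld t}$ gains a factor $|\ld|^{-1/2}$ on the algebra of $\frac12$-H\"older functions of time (Lemma \ref{LEM:osc}). We therefore measure each Fourier coefficient in this norm and apply the triangle inequality. What remains is a sum with positive terms, and a single pointwise bound (Lemma \ref{LEM:kernel}) controls it for both equations, near and away from resonance.

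The second is that conservation of the $L^2$ norm alone keeps the modulus of the $n$th coefficient constant, up to $O(1/n)$, on time intervals of length $n^{-2}$. A union bound then gives \eqref{growth} for the truncated flows with no local theory, and Theorem \ref{THM:GWP} follows from compactness and uniqueness.

In this argument the arithmetic of $c_1$ is needed for parts (i) and (ii) only through uniqueness. A short supplement removes it, even when $c_1$ is rational.

\begin{maintheorem}\label{THM:all}
Parts \textup{(i)} and \textup{(ii)} of Theorem \ref{THM:GWP} hold for every $\al\in(0,4)\setminus\{1\}$. The solution is unique among those for which
\begin{equation}\label{logclass}
|\ft w(n,t)|\lesssim\jb{n}^{-1}\Lambda(n),\qquad\Lambda(n):=\big(\log(2+|n|)\big)^{\frac12},
\end{equation}
holds on bounded time intervals.
\end{maintheorem}

Several ideas come from earlier work. H\"older norms in time for the interaction representation were used for KdV by Gubinelli \cite{GUB}, and for modulated equations in \cite{CGLLO}. The closest work of this kind is that of Arthur, Greco and Tsugawa \cite{AGT} on a modulated Majda-Biello system, based on the sewing lemma. Their hypotheses call for a gain of at least half a power of the phase with H\"older exponent above $\frac12$, which excludes \eqref{MB}. Taking the norm mode by mode lets us work at the exponent $\frac12$. Positive multilinear estimates with half a power of the phase, paired with an estimate in a weaker norm, appear as hypotheses in Kishimoto's criterion for unconditional uniqueness \cite{KI}. Lemma \ref{LEM:bilinear} is of this type, but Lemma \ref{LEM:osc} replaces his infinite normal form iteration. The roles of the resonance factorization and of $\nu_{c_1}$ are from \cite{OH1}. Combining invariance with a union bound over times is Bourgain's idea \cite{BO4}, and compactness arguments for Gibbs measures are developed in \cite{BTT}. The proof of Theorem \ref{THM:all} plays a logarithmic loss against a polynomial gain, as in Yudovich \cite{YU} and Bourgain and Bulut \cite{BB}. No result of these papers is used in the proofs.

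Section 2 fixes the notation and Section 3 constructs $\mu$. Section 4 contains the function spaces and the linear estimate. Theorem \ref{THM:LWP} is proved in Section 5 and Theorem \ref{THM:GWP} in Section 6. The Appendix, which these proofs do not use, gives Theorem \ref{THM:all}.

\section{Notation}

We write $\jb{n}=1+|n|$ and $\ft f(n)=\frac1{2\pi}\int fe^{-inx}dx$, and $\PP_N$ is the projection onto $|n|\le N$. The space $\ell^p_s$ has norm $\|\jb{n}^sf_n\|_{\ell^p}$, and $\|w\|_{H^s}=\|\ft w\|_{\ell^2_s}$. All spaces of pairs $w=(u,v)$, including $L^2$, consist of real pairs with $\ft u(0)=0$. Note that
\begin{equation}\label{embed}
\F^s\subset H^{s_1,s_2}\quad\text{if }s>s_1+\tfrac12\text{ and }s\ge s_2.
\end{equation}
Implicit constants may depend on $\al$, $B$ and the regularity indices.

A \emph{solution} on an interval $I$ is a function $w\in C(I;L^2)$ satisfying the equations in the sense of distributions. Its \emph{profile} is the sequence of $\mathbb{C}^2$-valued functions
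\[
z_n(t)=(a_n(t),b_n(t))=\big(e^{-in^3t}\,\ft u(n,t),\,e^{-i\al n^3t}\,\ft v(n,t)\big).
\]
Thus $|z_n|=|\ft w(n)|$. The equations say that $\dot a_n=-\frac{in}2e^{-in^3t}\ft{v^2}(n)$ and $\dot b_n=-ine^{-i\al n^3t}\ft{uv}(n)$. In particular,
\begin{equation}\label{lip}
|\dot z_n(t)|\lesssim|n|\,\|w(t)\|_{L^2}^2.
\end{equation}

\section{The Gibbs Measure}

Let $g_n,g_n'$, $n\ge1$, be independent complex Gaussian variables with density $\pi^{-1}e^{-|g|^2}$. Let $\rho$ be the $\sigma$-finite measure on $L^2$ under which
\[
\ft u(n)=\frac{g_n}{\sqrt{2\pi}\,n},\qquad\ft v(n)=\frac{g'_n}{\sqrt{2\pi\al}\,n},\qquad n\ge1,
\]
and $\ft v(0)$ is independently distributed according to Lebesgue measure on $\R$. Its formal density is $\exp(-\frac12\int u_x^2+\al v_x^2\,dx)$.

The ball $\Omega_B=\{\|w\|_{L^2}\le B\}$ has finite measure, since $\ft v(0)$ is bounded on it. It has positive measure, since for large $N$ we have $\|w-\PP_Nw\|_{L^2}\le B/2$ with positive probability, while $\PP_Nw$ is independent of this event and has a positive density. As $\sum n^{1/3-2}<\infty$, almost every $w$ lies in $H^{1/6}\subset L^3$. Hence
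\[
R_N=\chi_{\Omega_B}\exp\Big(\frac12\int\PP_Nu\,(\PP_Nv)^2dx\Big)\longrightarrow R=\chi_{\Omega_B}\exp\Big(\frac12\int uv^2dx\Big)\quad\rho\text{-a.e.}
\]

\begin{lemma}\label{LEM:weight}
The functions $R_N$ are bounded in $L^2(\rho)$ and converge to $R$ in $L^1(\rho)$.
\end{lemma}

\begin{proof}
Fix $v$ with $\|v\|_{L^2}\le B$. All Fourier coefficients of $(\PP_Nv)^2$ are $O(B^2)$. So, as a function of $u$, the integral $\int\PP_Nu\,(\PP_Nv)^2dx$ is a centered Gaussian variable with variance $\lesssim B^4\sum n^{-2}$. The integral of $R_N^2$ in $u$ is therefore at most $e^{CB^4}$, and the set of such $v$ has finite measure. This gives the $L^2$ bound. Together with a.e. convergence on the set $\Omega_B$ of finite measure, it gives convergence in $L^1$.
\end{proof}

We can now set $Z=\int R\,d\rho\in(0,\infty)$ and define
\[
d\mu=Z^{-1}R\,d\rho,\qquad d\mu_N=Z^{-1}R_N\,d\rho.
\]
Then $\mu$ is the Gibbs measure of \cite{OH}, and $\mu_N\to\mu$ in total variation. By Lemma \ref{LEM:weight} and the Cauchy-Schwarz inequality, uniformly in $N$,
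\begin{equation}\label{tail}
\mu_N\big(|\ft w(n)|>\ld/n\big)\le Ce^{-c\ld^2},\qquad n\ge1,\ \ld>0.
\end{equation}

\section{Function Spaces and a Linear Estimate}

Let $I$ be a compact interval containing $0$. For a function $F$ on $I$, put
\[
[F]=\sup_{t\ne t'}\frac{|F(t)-F(t')|}{|t-t'|^{1/2}},\qquad\|F\|_I=\|F\|_{L^\infty(I)}+|I|^{\frac12}[F].
\]
Products satisfy
\begin{equation}\label{product}
\|FG\|_I\le\|F\|_{L^\infty}\|G\|_I+\|F\|_I\|G\|_{L^\infty}\le2\|F\|_I\|G\|_I.
\end{equation}
For a sequence $z=(z_n)$ of functions on $I$, write $z^*_n=\|z_n\|_I$. If $E$ is one of the spaces $\ell^\infty_s$ or $\ell^2_r\cap\ell^\infty_s$ (with the sum of the two norms), let $X(E)$ be the Banach space with norm
\[
\|z\|_{X(E)}=\|z^*\|_E.
\]
Since $[F]^2\le2\|F\|_{L^\infty}\|\dot F\|_{L^\infty}$, the bound \eqref{lip} shows that
\begin{equation}\label{apriori}
\text{the profile of any solution on $I$ belongs to }X(\ell^\infty_{-1/2}).
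\end{equation}

The next lemma is the only estimate which uses oscillation. Its proof is the classical one for the decay of the Fourier coefficients of a H\"older function.

\begin{lemma}\label{LEM:osc}
Let $\ld\in\R\setminus\{0\}$ and $G(t)=\int_0^te^{i\ld t'}F(t')\,dt'$. Then
\[
\|G\|_I\le2\Big(\frac{2\pi|I|}{|\ld|}\Big)^{\frac12}\|F\|_I.
\]
\end{lemma}

\begin{proof}
Let $h=2\pi/|\ld|$. Cut an interval $I'\subset I$ into full periods of length $h$ and a remainder of length at most $\min(h,|I'|)\le(h|I'|)^{1/2}$. On a full period we may subtract from $F$ its value at an endpoint without changing the integral. Hence
\[
\Big|\int_{I'}e^{i\ld t}F(t)\,dt\Big|\le|I'|\,h^{\frac12}[F]+(h|I'|)^{\frac12}\|F\|_{L^\infty}\le(h|I'|)^{\frac12}\|F\|_I.
\]
Thus $[G]\le h^{1/2}\|F\|_I$. Finally, $\|G\|_{L^\infty}\le|I|^{1/2}[G]$ because $G(0)=0$.
\end{proof}

\section{Local Well-Posedness}

In this section $s>\frac12+\frac12\nu_{c_1}$. In terms of the profile, \eqref{MB} reads $z=\ft\varphi+\D(z,z)$, where, for $z=(a,b)$ and $z'=(a',b')$,
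\[
\D(z,z')_n(t)=-in\int_0^t\bigg(\frac12\sum_{n_1+n_2=n}e^{it'\phi_1}b_{n_1}b'_{n_2},\ \sum_{\substack{n_1+n_2=n\\n_1\ne0}}e^{it'\phi_2}a_{n_1}b'_{n_2}\bigg)dt'.
\]
We apply $\D$ only to sequences which are $O(\jb{n}^{-s})$ uniformly on $I$, so the sums converge uniformly and can be integrated term by term. By \eqref{roots}, the phases are
\begin{align*}
\phi_1&=\al n_1^3+\al n_2^3-n^3=3\al\,n\,(n_1-c_1n)(n_1-c_2n),\\
\phi_2&=n_1^3+\al n_2^3-\al n^3=-3\al\,n_1\,(n-c_1n_1)(n-c_2n_1).
\end{align*}
Let $\phi=\pm3\al L_0L_1L_2$ denote either phase, with the factors in the order displayed. Since $\D(z,z')_0=0$, we consider only terms with $n\ne0$. In these terms $L_0$ is a nonzero integer. Regard $n$ and the $L_j$ as linear forms in $(n_1,n_2)$. The conditions $\al\ne4$ and $\al\ne1$ mean that $c_1\ne c_2$ and $c_1,c_2\notin\{0,1\}$. Therefore:
\begin{itemize}
\item[(a)] any two of $L_0,L_1,L_2$ are linearly independent;
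\item[(b)] neither $L_1$ nor $L_2$ is a multiple of $n$, of $n_1$, or of $n_2$.
\end{itemize}
Call a term \emph{resonant} if $|L_1|<1$ or $|L_2|<1$. By (b), there are $O(1)$ resonant terms for each $n$, and they satisfy
\begin{equation}\label{comparable}
\jb{n}\sim\jb{n_1}\sim\jb{n_2}.
\end{equation}

\begin{lemma}\label{LEM:kernel}
Let $m=\min(\jb{n_1},\jb{n_2})$, $M=\max(\jb{n_1},\jb{n_2})$ and $\theta=s+\frac12>1$. Then
\[
W:=\Big(\frac{|n|M}{|\phi|}\Big)^{\frac12}m^{-s}\lesssim m^{-\theta}+\jb{L_1}^{-\theta}+\jb{L_2}^{-\theta}.
\]
\end{lemma}

\begin{proof}
Let $L$ be a factor of least modulus. By (a), the other two have modulus $\gtrsim M$. Since $|n|\le2M$, we get
\[
W\lesssim\Big(\frac{|n|}{M|L|}\Big)^{\frac12}m^{-s}\lesssim|L|^{-\frac12}m^{-s}.
\]

\noindent$\bullet$ {\bf Case (1):} $L=L_0$. If $L=n$, the first bound gives $W\lesssim M^{-1/2}m^{-s}\le m^{-\theta}$. If $L=n_1$, the second gives $W\lesssim m^{-\theta}$.

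\smallskip
\noindent$\bullet$ {\bf Case (2):} $L\in\{L_1,L_2\}$ and $|L|\ge1$. Then $W\lesssim\jb{L}^{-1/2}m^{-s}\le\jb{L}^{-\theta}+m^{-\theta}$.

\smallskip
\noindent$\bullet$ {\bf Case (3):} $L\in\{L_1,L_2\}$ and $|L|<1$. Here $L=p-c_jL_0$ with $p\in\Z$. Since $2s>1+\nu_{c_1}$ and $c_2=1-c_1$, we have $|L|\gtrsim|L_0|^{-2s}$. By \eqref{comparable}, $|L_0|\sim m$. Thus $W\lesssim1\sim\jb{L}^{-\theta}$.
\end{proof}

For nonnegative sequences $f$ and $g$, define
\[
\BB(f,g)_n=\sum\frac{|n|}{|\phi|^{1/2}}\,(f_{n_1}g_{n_2}+g_{n_1}f_{n_2}),
\]
where the sum runs over the terms of both components of $\D_n$. From now on, $E$ is either $\ell^\infty_s$ or $\ell^2_r\cap\ell^\infty_s$ with $r\ge0$.

\begin{lemma}\label{LEM:bilinear}
We have
\[
\|\BB(f,g)\|_E\lesssim\|f\|_E\|g\|_E,\qquad\|\BB(f,g)\|_{\ell^\infty_{-1/2}}\lesssim\|f\|_{\ell^\infty_s}\|g\|_{\ell^\infty_{-1/2}}.
\]
\end{lemma}

\begin{proof}
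By Lemma \ref{LEM:kernel} and (b), the sum of $W$ over $n_1$ with $n$ fixed is $O(1)$. So is the sum over $|n_1|\le|n_2|$ with $n_2$ fixed, since then $m=\jb{n_1}$. By Schur's test, the matrix $W\chi_{\{|n_1|\le|n_2|\}}$, indexed by $(n,n_2)$, is bounded on $\ell^2$ and on $\ell^\infty$. For $\sigma\ge0$ and $|n_1|\le|n_2|$,
\[
\jb{n}^\sigma\frac{|n|}{|\phi|^{1/2}}f_{n_1}g_{n_2}\lesssim\|f\|_{\ell^\infty_s}\,W\,\jb{n_2}^\sigma g_{n_2}.
\]
Take $\sigma=s$ in $\ell^\infty$ and $\sigma=r$ in $\ell^2$. The remaining terms are handled by exchanging $f$ with $g$, or $n_1$ with $n_2$. This proves the first estimate.

For the second, both $f_{n_1}g_{n_2}$ and $g_{n_1}f_{n_2}$ are at most $m^{-s}M^{1/2}\|f\|_{\ell^\infty_s}\|g\|_{\ell^\infty_{-1/2}}$. So each term of $\jb{n}^{-1/2}\BB(f,g)_n$ is at most $2W\|f\|_{\ell^\infty_s}\|g\|_{\ell^\infty_{-1/2}}$, and we sum over $n_1$.
\end{proof}

\begin{proposition}\label{PROP:fixed}
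There is $\kappa>0$ such that the following holds for $K\ge1$, $|I|\le\kappa K^{-2}$ and $\|\zeta\|_{X(E)}\le K$.

\noindent\textup{(i)} The equation $z=\zeta+\D(z,z)$ has a unique solution with $\|z\|_{X(E)}\le2K$. The map $\zeta\mapsto z$ is Lipschitz in $X(E)$ with constant $2$.

\noindent\textup{(ii)} If $\tilde z\in X(\ell^\infty_{-1/2})$ solves the same equation and $\|\tilde z_n\|_{L^\infty}\le2K\jb{n}^{-s}$ for all $n$, then $\tilde z=z$.
\end{proposition}

\begin{proof}
Applying Lemma \ref{LEM:osc} and \eqref{product} to each term gives
\[
\D(z,z')^*_n\lesssim|I|^{\frac12}\BB(z^*,z'^*)_n.
\]
By Lemma \ref{LEM:bilinear}, $\|\D(z,z')\|_{X(E)}\lesssim|I|^{1/2}\|z\|_{X(E)}\|z'\|_{X(E)}$. For small $\kappa$, the map $z\mapsto\zeta+\D(z,z)$ therefore sends the ball of radius $2K$ into itself with Lipschitz constant $\frac12$. This proves (i).

For (ii), let $y=\tilde z-z$ and $y^\circ_n=\|y_n\|_{L^\infty}\le4K\jb{n}^{-s}$. Then
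\[
y=\D(z,y)+\D(y,z)+\D(y,y).
\]
Using the first inequality in \eqref{product} for the last term, we get $y^*_n\lesssim|I|^{1/2}\BB(z^*+y^\circ,y^*)_n$. By Lemma \ref{LEM:bilinear},
\[
\|y^*\|_{\ell^\infty_{-1/2}}\lesssim|I|^{\frac12}K\,\|y^*\|_{\ell^\infty_{-1/2}}\le\kappa^{\frac12}\|y^*\|_{\ell^\infty_{-1/2}}.
\]
This norm is finite, so it vanishes if $\kappa$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:LWP}]
Apply part (i) with $E=\ell^2_{s_1}\cap\ell^\infty_{s_2}$, $I=[-T,T]$, $2T=\kappa K^{-2}$, and the constant sequence $\zeta=\ft\varphi$. The iteration preserves the conditions $z_{-n}=\overline{z_n}$ and $a_0=0$, so $z$ is the profile of a solution $w$ with the stated bounds. The map $t\mapsto z(t)$ is $\frac12$-H\"older into $E$. In particular, $w\in C(I;H^{s_1})$.

Now suppose that two solutions are bounded by $K$ in $\F^{s_2}$ and agree at some time, which we translate to $0$. By \eqref{apriori} and part (ii) with $E=\ell^\infty_{s_2}$, they agree on the part of their interval where $|t|\le\kappa K^{-2}$. Repeating this covers the whole interval.
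\end{proof}

\section{Almost Sure Global Well-Posedness and Invariance}

Assume that $\nu_{c_1}<1$, and let $0<\eps\le\frac12$. We use the truncated system
\begin{equation}\label{MBN}
\begin{cases}
u_t+u_{xxx}+\frac12\PP_N\dx(\PP_Nv)^2=0\\
v_t+\al v_{xxx}+\PP_N\dx(\PP_Nu\,\PP_Nv)=0,
\end{cases}
\end{equation}
which for $N=\infty$ is \eqref{MB}. Its solutions satisfy \eqref{lip} uniformly in $N$.

For finite $N$, the modes $|n|>N$ rotate, which preserves their Gaussian law $\rho_{>N}$. The remaining modes solve the ODE $\dot w=\dx\nabla H(w)$ on the range of $\PP_N$, where $\dx$ acts as a constant skew-symmetric matrix. This ODE preserves $H$ and Lebesgue measure. It also preserves the $L^2$ norm, since $\int uvv_x+v(uv)_x\,dx=0$. So \eqref{MBN} defines a continuous global flow $S_N(t)$ on $L^2$, which preserves the norm and the measure
\[
d\mu_N=\mathrm{const}\cdot\chi_{\Omega_B}\,e^{-H(\PP_Nw)}\,d(\PP_Nw)\otimes d\rho_{>N}.
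\]
Let $\Omega_{N,\eps}$ be the closed set of $\varphi\in L^2$ for which $w(t)=S_N(t)\varphi$ satisfies \eqref{growth}.

\begin{lemma}\label{LEM:union}
If $C_0=C_0(\al,B)$ is large enough, then $\mu_N(\Omega_{N,\eps}^c)\le\eps$ for all $N$ and $\eps$.
\end{lemma}

\begin{proof}
For $n\ge1$ and $k\in\Z$, let $\ld_{n,k}^2=A\log(\jb{n}\jb{k}/\eps)$. By invariance and \eqref{tail}, the inequalities
\[
|\ft w(n,k/n^2)|\le\ld_{n,k}/n,\qquad n\ge1,\ k\in\Z,
\]
all hold outside a set of $\mu_N$-measure at most
\[
C\sum_{n\ge1}\sum_{k\in\Z}\Big(\frac{\eps}{\jb{n}\jb{k}}\Big)^{cA}\le\eps,
\]
provided that $A=A(\al,B)$ is large. Suppose that they hold and that $\varphi\in\Omega_B$. Given $n\ge1$ and $t$, choose $k$ with $|k|\le n^2|t|$ and $|t-k/n^2|\le n^{-2}$. By \eqref{lip},
\[
|\ft w(n,t)|\le\frac{\ld_{n,k}+CB^2}{n},\qquad\text{and}\qquad\ld_{n,k}^2\le3A\log\frac{\jb{n}\jb{t}}{\eps}.
\]
Negative $n$ follow by conjugation, and $|\ft w(0,t)|\lesssim B$. This gives \eqref{growth}.
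\end{proof}

\begin{lemma}\label{LEM:compact}
Let $N_k\in\N\cup\{\infty\}$ tend to $\infty$. Let $w_k$ be a global solution of \eqref{MBN} with $N=N_k$ which satisfies \eqref{growth}, and suppose that $w_k(0)\to\varphi$ in $L^2$. Then \eqref{MB} has a unique solution $w$ satisfying \eqref{growth}, and $w_k\to w$ in $C([-T,T];\F^s)$ for all $T<\infty$ and $s<1$.
\end{lemma}

\begin{proof}
By \eqref{growth} and \eqref{lip}, each coefficient $\ft w_k(n,\cdot)$ is bounded and Lipschitz on $[-T,T]$, uniformly in $k$. By the Arzel\`a-Ascoli theorem, every subsequence has a further subsequence along which all coefficients converge locally uniformly. The bound \eqref{growth} passes to the limit $w$. It also makes $\jb{n}^s|\ft w_k(n,t)|$ uniformly small for large $n$. So the convergence holds in $C([-T,T];\F^s)$ for every $s<1$, and hence in $C([-T,T];L^2)$.

Each Fourier coefficient of the nonlinearity is a continuous quadratic form on $L^2$, so $w$ solves \eqref{MB}. By Theorem \ref{THM:LWP} with $\frac12+\frac12\nu_{c_1}<s_2<1$, only one solution with data $\varphi$ satisfies \eqref{growth}. Therefore the whole sequence converges.
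\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:GWP}]
Let $\Sigma_\eps$ be the set of $\varphi$ for which \eqref{MB} has a solution satisfying \eqref{growth}. These sets increase as $\eps$ decreases. Let $\Sigma$ be their union, and denote the solution by $S(t)\varphi$. Lemma \ref{LEM:compact} with $N_k=\infty$ shows that $\Sigma_\eps$ is closed and that $S(t)$ is continuous on it. So $\Sigma$ and $S(t)$ are Borel. Since $\jb{t+t'}\le\jb{t}\jb{t'}$, we have $S(t)\Sigma_\eps\subset\Sigma_{\eps/\jb{t}}$, and uniqueness gives the group law.

\smallskip
\noindent(i) As $\mu_N\to\mu$ in total variation, Lemma \ref{LEM:union} gives
\begin{equation}\label{bad}
\limsup_{N\to\infty}\mu(\Omega_{N,\eps}^c)\le\eps.
\end{equation}
By Lemma \ref{LEM:compact}, any $\varphi$ which lies in $\Omega_{N,\eps}$ for infinitely many $N$ belongs to $\Sigma_\eps$. Fatou's lemma and \eqref{bad} yield $\mu(\Sigma_\eps^c)\le\eps$, and so $\mu(\Sigma)=1$. Continuity in time and the bound in $H^{s_1,s_2}$ follow from \eqref{growth}, the continuity of each coefficient, and \eqref{embed}.

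\smallskip
\noindent(ii) Let $F$ be bounded and continuous on $L^2$. The invariance of $\mu_N$ and convergence in total variation give
\[
\int F\,d\mu=\lim_{N\to\infty}\int F\circ S_N(t)\,d\mu.
\]
For each $\varphi\in\Sigma$, Lemma \ref{LEM:compact} shows that
\[
\chi_{\Omega_{N,\eps}}(\varphi)\big(F(S_N(t)\varphi)-F(S(t)\varphi)\big)\to0\quad\text{as }N\to\infty.
\]
By dominated convergence and \eqref{bad},
\[
\Big|\int F\circ S(t)\,d\mu-\int F\,d\mu\Big|\le2\eps\sup|F|.
\]
Let $\eps\to0$. Bounded continuous functions determine a Borel probability measure on $L^2$, so $\mu$ is invariant.

\smallskip
\noindent(iii) Uniqueness is part of Theorem \ref{THM:LWP}. Choose $K$ with $\|w(t)\|_{H^{s_1,s_2}}\le K-1$ for $|t|\le T$. Divide each of $[0,T]$ and $[-T,0]$ into $J$ intervals, short enough for Theorem \ref{THM:LWP} with this $K$. Applying that theorem on each in turn shows that the solution map is defined and $2^J$-Lipschitz on the ball of radius $2^{-J}$ about $\varphi$.
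\end{proof}

\section{Appendix: Removing the Diophantine Condition}

\begin{proof}[Proof of Theorem \ref{THM:all}]
In the proof of parts (i) and (ii) above, the hypothesis $\nu_{c_1}<1$ served only to show that solutions satisfying \eqref{growth} are determined by their data. Since \eqref{growth} implies \eqref{logclass}, it suffices to prove uniqueness in the class \eqref{logclass}. Let $w$ and $w'$ be two such solutions on $[0,T]$ with the same data; negative times are treated in the same way. Constants may now depend on the constant in \eqref{logclass}.

Split $\D=\D_{\rm r}+\D_{\rm nr}$ into its resonant and nonresonant terms. Section 5 used $\nu_{c_1}$ only in Case (3) of Lemma \ref{LEM:kernel}, which concerns resonant terms. So Proposition \ref{PROP:fixed} holds for $\D_{\rm nr}$, with the same proof, for every $\al\in(0,4)\setminus\{1\}$ and $s>\frac12$. We take $s=\frac34$ and $E=\ell^\infty_s$.

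Consider a subinterval of $[0,T]$ of length $\dl\le1$, translated to $I=[0,\dl]$. The profile of $w$ solves
\[
z=\zeta+\D_{\rm nr}(z,z),\qquad\zeta=z(0)+\D_{\rm r}(z,z),
\]
and likewise for $w'$. Let $d_0=\|w(0)-w'(0)\|_{\F^s}$ and $d=\sup_I\|w-w'\|_{\F^s}$. There are $O(1)$ resonant terms for each $n$. The trivial bound $\|\int_0^tF\,dt'\|_I\le2\dl\|F\|_{L^\infty}$, together with \eqref{comparable} and \eqref{logclass}, gives
\begin{align}
\jb{n}^s\big(\|\D_{\rm r}(z,z)_n\|_I+\|\D_{\rm r}(z',z')_n\|_I\big)&\lesssim\dl\jb{n}^{-\frac14}\Lambda(n)^2\lesssim\dl\jb{n}^{-\frac15},\label{res1}\\
\jb{n}^s\|\D_{\rm r}(z,z)_n-\D_{\rm r}(z',z')_n\|_I&\lesssim\dl\Lambda(n)\,d.\label{res2}
\end{align}
By \eqref{res1} and \eqref{logclass}, there is $K\ge1$, independent of the subinterval, which bounds $\zeta,\zeta'$ in $X(E)$ and $w,w'$ in $\F^s$. If $\dl\le\kappa K^{-2}$, then \eqref{apriori} and Proposition \ref{PROP:fixed}(ii) identify $z$ and $z'$ with the fixed points of Proposition \ref{PROP:fixed}(i). Let $N\ge1$, and use \eqref{res2} for $|n|\le N$ and \eqref{res1} for $|n|>N$. We obtain
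\[
d\le2\|\zeta-\zeta'\|_{X(E)}\le2d_0+C\dl\big(\Lambda(N)\,d+N^{-\frac15}\big).
\]
Choose $\dl=T/J$ with $J=\lceil2CT\Lambda(N)\rceil$. For large $N$ this $\dl$ is admissible, and $d\le4d_0+N^{-1/5}$. Iterating over the $J$ subintervals of $[0,T]$ gives
\[
\sup_{0\le t\le T}\|w(t)-w'(t)\|_{\F^s}\le4^JN^{-\frac15}.
\]
Since $J=O(\sqrt{\log N})$, the right hand side tends to $0$ as $N\to\infty$. Hence $w=w'$.
\end{proof}

\end{document}
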